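\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{ThmA}{Theorem A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ext}{{\rm ext}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\title[The lowest Robin eigenvalue in hyperbolic exterior domains]
{A short proof of the optimality of disks for the exterior Robin problem in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the lowest spectral point of the Robin Laplacian outside a bounded convex domain in the hyperbolic plane. Celentano, Krej\v{c}i\v{r}\'{i}k and Lotoreichik proved that it is at most the corresponding quantity for any geodesic disk whose boundary curvature is at least the averaged boundary curvature of the domain. We give an elementary proof of this theorem for all such domains and all real boundary parameters. When parallel curves are labelled by the area they cut off, divided by the perimeter of the domain, the geometry enters the Rayleigh quotient through a single coefficient, which increases with the averaged curvature. No eigenfunctions, special functions or information on the essential spectrum are needed.
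\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Which shape optimises the lowest eigenvalue of the Robin Laplacian depends on the sign of the boundary parameter. For a positive parameter, the ball is the minimiser among bounded Euclidean domains of given volume, by the theorems of Bossel~\cite{B86} and Daners~\cite{D06}. For a negative parameter one looks for a maximiser. The disk is the answer among smooth planar domains of given perimeter~\cite{AFK17}, but not always among those of given area~\cite{FK15}. Bounded domains in curved spaces are treated, for instance, in~\cite{CL26, KhL22}.

The problem on exterior domains was introduced by Krej\v{c}i\v{r}\'{i}k and Lotoreichik~\cite{KL18, KL20}. They showed that, in the Euclidean plane, the exterior of a disk is the maximiser among exteriors of smooth simply-connected domains of given area or perimeter. Together with Celentano, they recently obtained a hyperbolic counterpart for convex domains~\cite[Theorem~C]{CKL26}.

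The proof in~\cite{CKL26}, the only one known to us, uses trial functions depending on the distance $t$ to the domain. This puts the weight $\cosh t+k\sinh t$, where $k$ is the averaged curvature of the boundary, into both the numerator and the denominator of the Rayleigh quotient. The dependence on $k$ is then not apparent. To control it, the authors locate the essential spectrum and express the ground state for the disk through a Legendre function. They then show from an integral representation that this ground state is decreasing and convex, and use both properties to determine the sign of a derivative of the quotient.

The purpose of this note is to replace that analysis by one change of variables.

\subsection{The operator and its lowest spectral point}
Let $\dH^2$ be the hyperbolic plane of curvature $-1$ with area measure $\mu$, and write $|E|:=\mu(E)$. Throughout, $\Omega\subset\dH^2$ is a non-empty, open, bounded and geodesically convex set, and $\Omega^\ext:=\dH^2\setminus\overline\Omega$. In the Klein model $\Omega$ is a Euclidean convex set, so $\p\Omega$ is a Lipschitz Jordan curve. Its length is the Hausdorff measure $\cH^1(\p\Omega)$.

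For $\alpha\in\dR$, the Robin Laplacian in $L^2(\Omega^\ext)$ is the self-adjoint operator associated with the form
\[
 Q_\alpha^{\Omega^\ext}[u]:=\int_{\Omega^\ext}|\nabla u|^2\dd\mu+\alpha\int_{\p\Omega}|u|^2\dd\cH^1,
 \qquad u\in W^{1,2}(\Omega^\ext).
\]
The bottom of its spectrum is
\begin{equation}\label{eq:Rayleigh}
 \lambda_1^\alpha(\Omega^\ext)=\inf_{0\ne u\in W^{1,2}(\Omega^\ext)}
 \frac{Q_\alpha^{\Omega^\ext}[u]}{\|u\|^2_{L^2(\Omega^\ext)}}.
\end{equation}
We use nothing about the operator beyond~\eqref{eq:Rayleigh}, which may be taken as a definition. Following~\cite{CKL26}, we define the critical boundary parameter and the averaged curvature of the boundary by
\[
 \alpha_\star(\Omega^\ext):=\sup\left\{\alpha\in\dR\colon \lambda_1^\alpha(\Omega^\ext)<\tfrac14\right\},
 \qquad
 \kappa(\Omega):=\frac{|\Omega|+2\pi}{\cH^1(\p\Omega)}.
\]
A geodesic disk $B_R$ of radius $R$ has area $2\pi(\cosh R-1)$ and perimeter $2\pi\sinh R$, so that $\kappa(B_R)=\coth R$.

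\subsection{Main result}
We prove the following statement, which is \cite[Theorem~C]{CKL26}.

\begin{ThmA}
Let $\Omega\subset\dH^2$ be a bounded geodesically convex domain, and let $B$ be a geodesic disk with $\kappa(\Omega)\le\kappa(B)$. Then
\[
 \lambda_1^\alpha(\Omega^\ext)\le\lambda_1^\alpha(B^\ext)\qquad\text{for every }\alpha\in\dR.
\]
Consequently, $\alpha_\star(\Omega^\ext)\ge\alpha_\star(B^\ext)$.
\end{ThmA}

Theorem~A is contained in Theorem~\ref{thm:main} below. The proof compares both sides with the one-dimensional quantity
\begin{equation}\label{eq:Lambda}
 \Lambda_\alpha(k):=\inf_{0\ne f\in C^1_c([0,\infty))}
 \frac{\displaystyle\int_0^\infty(1+2ks+s^2)\,|f'(s)|^2\dd s+\alpha|f(0)|^2}
 {\displaystyle\int_0^\infty|f(s)|^2\dd s},\qquad k>0.
\end{equation}
It is finite, because $|f(0)|^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ gives $\Lambda_\alpha(k)\ge-\alpha^2$. The point is that the denominator does not involve $k$, so $\Lambda_\alpha$ is non-decreasing by inspection.

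The variable $s$ is the area between $\p\Omega$ and a parallel curve, divided by the perimeter of~$\Omega$. Writing trial functions in terms of such an area is an idea of Payne and Weinberger~\cite{PW61}. It was applied to the Robin problem on bounded planar domains by Freitas and Krej\v{c}i\v{r}\'{i}k~\cite[Section~4]{FK15}; see~\cite{GV22, KhL22} for the method of parallels in curved spaces. The use of functions of the distance and of Steiner's formula for the present problem is taken from~\cite{CKL26}. Our contribution is the observation that the normalised area variable leads to~\eqref{eq:Lambda}, which makes any study of the ground state unnecessary. No result of~\cite{CKL26} is used.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} introduces the area variable. Section~\ref{sec:disk} gives a lower bound for the exterior of a disk. In Section~\ref{sec:main} we prove Theorem~A and deduce the inequalities for fixed area and fixed perimeter. Appendix~\ref{app:steiner} contains an elementary proof of Steiner's formula, so that the argument is self-contained for non-smooth domains too.

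\section{Preliminaries}\label{sec:prelim}

\subsection{Parallel sets}
For $K\subset\dH^2$ and $t\ge0$, let $K_t:=\{x\in\dH^2\colon\dist(x,K)\le t\}$. We abbreviate $P:=\cH^1(\p\Omega)$ and $k:=\kappa(\Omega)$. Steiner's classical formula, proved in Appendix~\ref{app:steiner}, reads
\begin{equation}\label{eq:Steiner}
 |\Omega_t|-|\Omega|=P\,h_k(t),\qquad h_k(t):=\sinh t+k(\cosh t-1),\qquad t\ge0.
\end{equation}
The function $h_k$ is an increasing diffeomorphism of $[0,\infty)$ onto itself. Since
\[
 h_k'(t)=\cosh t+k\sinh t,\qquad h_k(t)+k=\sinh t+k\cosh t,
\]
we have $(h_k')^2-(h_k+k)^2=1-k^2$, that is,
\begin{equation}\label{eq:key}
 (h_k')^2=1+2kh_k+h_k^2.
\end{equation}

\begin{Remark}
Let $V:=|\Omega_t|$, and let $L:=Ph_k'(t)$ be the length of the parallel curve. Then~\eqref{eq:key} expresses the classical fact that the isoperimetric deficit $L^2-4\pi V-V^2$ does not depend on~$t$.
\end{Remark}

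\subsection{The area variable}
Put $\rho(x):=\dist(x,\Omega)$ and $S:=h_k\circ\rho$. The function $S$ is locally Lipschitz, vanishes on $\p\Omega$ and has bounded sublevel sets.

\begin{Lemma}\label{lem:S}
The function $S$ has the following properties.
\begin{enumerate}
\item[(i)] $\displaystyle\int_{\Omega^\ext}g\circ S\dd\mu=P\int_0^\infty g(s)\dd s$ for every $g\in C_c([0,\infty))$.
\item[(ii)] $|\nabla S|^2\le1+2kS+S^2$ almost everywhere in $\Omega^\ext$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $s=h_k(t)$, the set $\{x\in\Omega^\ext\colon S(x)\le s\}$ equals $\Omega_t\setminus\overline\Omega$, and its area is $Ps$ by~\eqref{eq:Steiner}. Thus $S$ pushes the area measure on $\Omega^\ext$ forward to $P\dd s$, which is~(i). As $\rho$ is $1$-Lipschitz, $|\nabla S|\le h_k'\circ\rho$ almost everywhere, and (ii) follows from~\eqref{eq:key}.
\end{proof}

\section{The exterior of a disk}\label{sec:disk}

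For a disk we apply the same substitution along each radial ray.

\begin{Proposition}\label{prop:disk}
For all $R>0$ and $\alpha\in\dR$, we have $\lambda_1^\alpha(B_R^\ext)\ge\Lambda_\alpha(\coth R)$.
\end{Proposition}

\begin{proof}
Let $k=\coth R$, and let $(r,\theta)$ be polar coordinates about the centre of $B_R$, in which the metric is $\mathrm{d}r^2+\sinh^2r\dd\theta^2$. Set $s=h_k(r-R)$. The addition formula for $\sinh$ and~\eqref{eq:key} give
\[
 \frac{\mathrm{d}s}{\mathrm{d}r}=\frac{\sinh r}{\sinh R}=\sqrt{1+2ks+s^2}.
\]
Hence $\mathrm{d}\mu=\sinh R\dd s\dd\theta$, while the length element of $\p B_R$ is $\sinh R\dd\theta$.

Let $u\in C^1_c(\overline{B_R^\ext})$, and define $f_\theta\in C^1_c([0,\infty))$ by $f_\theta(s):=u(r,\theta)$. Then
\[
 |\nabla u|^2\ge|\p_ru|^2=(1+2ks+s^2)\,|f_\theta'(s)|^2,
\]
and therefore
\begin{align*}
 Q_\alpha^{B_R^\ext}[u]
 &\ge\sinh R\int_0^{2\pi}\left(\int_0^\infty(1+2ks+s^2)\,|f_\theta'|^2\dd s+\alpha|f_\theta(0)|^2\right)\mathrm{d}\theta\\
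 &\ge\Lambda_\alpha(k)\,\sinh R\int_0^{2\pi}\!\!\int_0^\infty|f_\theta|^2\dd s\dd\theta
 =\Lambda_\alpha(k)\,\|u\|^2_{L^2(B_R^\ext)}.
\end{align*}
Such functions $u$ are dense in $W^{1,2}(B_R^\ext)$: cut off at a large radius and use the density of functions smooth up to the boundary on an annulus. By the trace theorem, the form is continuous in $W^{1,2}(B_R^\ext)$. So the inequality holds on the whole space.
\end{proof}

\section{Main result}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $\Omega\subset\dH^2$ be a bounded geodesically convex domain, and let $R>0$ satisfy $\kappa(\Omega)\le\coth R$. Then, for every $\alpha\in\dR$,
\begin{equation}\label{eq:chain}
 \lambda_1^\alpha(\Omega^\ext)\le\Lambda_\alpha(\kappa(\Omega))\le\Lambda_\alpha(\coth R)\le\lambda_1^\alpha(B_R^\ext).
\end{equation}
Moreover, $\alpha_\star(\Omega^\ext)\ge\alpha_\star(B_R^\ext)$.
\end{Theorem}

\begin{proof}
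Let $P$, $k=\kappa(\Omega)$ and $S$ be as in Section~\ref{sec:prelim}. Given a non-zero $f\in C^1_c([0,\infty))$, put $u:=f\circ S$. This function is Lipschitz and has bounded support, so it belongs to $W^{1,2}(\Omega^\ext)$. Its trace on $\p\Omega$ is the constant $f(0)$. The chain rule and Lemma~\ref{lem:S} yield
\begin{align*}
 \|u\|^2_{L^2(\Omega^\ext)}&=P\int_0^\infty|f|^2\dd s,\\
 Q_\alpha^{\Omega^\ext}[u]&\le P\left(\int_0^\infty(1+2ks+s^2)\,|f'|^2\dd s+\alpha|f(0)|^2\right).
\end{align*}
Dividing and taking the infimum over $f$, we obtain the first inequality in~\eqref{eq:chain}. The second holds because, for each $f$, the quotient in~\eqref{eq:Lambda} is non-decreasing in $k$. The third is Proposition~\ref{prop:disk}.

By~\eqref{eq:chain}, every $\alpha$ with $\lambda_1^\alpha(B_R^\ext)<\frac14$ also satisfies $\lambda_1^\alpha(\Omega^\ext)<\frac14$. Taking suprema gives the last assertion.
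\end{proof}

\begin{Remark}
The choice $\Omega=B_R$ in~\eqref{eq:chain} shows that $\lambda_1^\alpha(B_R^\ext)=\Lambda_\alpha(\coth R)$. In particular, this quantity is non-increasing in $R$.
\end{Remark}

As in~\cite{CKL26}, the two usual constraints are special cases.

\begin{Corollary}
Let $\Omega\subset\dH^2$ be a bounded geodesically convex domain, and let $B$ be a geodesic disk with the same area or the same perimeter. Then $\lambda_1^\alpha(\Omega^\ext)\le\lambda_1^\alpha(B^\ext)$ for every $\alpha\in\dR$.
\end{Corollary}

\begin{proof}
The isoperimetric inequality in $\dH^2$ (see~\cite{O78}) states that $\cH^1(\p\Omega)^2\ge4\pi|\Omega|+|\Omega|^2$, with equality for disks. Hence equal areas imply $\cH^1(\p\Omega)\ge\cH^1(\p B)$, and equal perimeters imply $|\Omega|\le|B|$. In both cases $\kappa(\Omega)\le\kappa(B)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{Steiner's formula}\label{app:steiner}

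Formula~\eqref{eq:Steiner} is classical; see~\cite{S76}, and~\cite{K91} for a far more general version. We recall the traditional proof by polygons. It uses two standard facts about a non-empty closed convex set $K\subset\dH^2$: every point has a unique nearest point in $K$, and the sets $K_t$ are convex \cite[Proposition~II.2.4 and Corollary~II.2.5]{BH99}.

\begin{Lemma}
Let $K\subset\dH^2$ be compact and convex with non-empty interior, of area $A$ and perimeter $P$. Then
\begin{equation}\label{eq:SteinerK}
 |K_t|=A+P\sinh t+(A+2\pi)(\cosh t-1),\qquad t\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: polygons.} Let $K$ be a polygon with side lengths $\ell_j$ and exterior angles $\theta_j$. Sort the points of $K_t\setminus K$ according to their nearest point in $K$.

Those lying over the $j$-th side fill a strip of width $t$. In Fermi coordinates along that side the metric is $\mathrm{d}\tau^2+\cosh^2\tau\dd\sigma^2$, so the strip has area $\ell_j\sinh t$. Those nearest to the $j$-th vertex fill a sector of radius $t$ and angle $\theta_j$, which has area $\theta_j(\cosh t-1)$. Now $\sum\ell_j=P$, and $\sum\theta_j=A+2\pi$ by the Gauss--Bonnet formula. Summing gives~\eqref{eq:SteinerK}.

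\smallskip
\emph{Step 2: general convex sets.} Divide $\p K$ into $n$ arcs of length $\varepsilon:=P/n$, and let $K^n$ be the convex hull of the division points. For large $n$, this is a convex polygon bounded by the chords joining consecutive points. Its perimeter tends to $P$ by the definition of length.

The convex set $(K^n)_\varepsilon$ contains $\p K$, and hence contains $K$. Thus $K^n\subset K\subset(K^n)_\varepsilon$, and
\[
 |(K^n)_t|\le|K_t|\le|(K^n)_{t+\varepsilon}|,\qquad t\ge0.
\]
For $t=0$, Step~1 gives $|K^n|\le A\le|K^n|+O(\varepsilon)$, so $|K^n|\to A$. For any fixed $t$, Step~1 then shows that both bounds converge to the right-hand side of~\eqref{eq:SteinerK}.
\end{proof}

Since $|\p\Omega|=0$, taking $K=\overline\Omega$ yields~\eqref{eq:Steiner}.

\end{document}
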